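\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\SK}{\mathrm{SK}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\polylog}{\mathrm{polylog}}

\title{Tight Communication-Rounds Tradeoffs for\\ Common Randomness and Secret Key Generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Common Randomness Generation (CRG), two players receive correlated samples and communicate in order to agree on a random key. In Secret Key Generation (SKG), the key must also be hidden from anyone who reads the messages. Bafna, Ghazi, Golowich and Sudan introduced a source $\mu_{r,n,L}$ from which $r+2$ rounds and $O(r\log n)$ bits yield an $L$-bit secret key. They proved a lower bound of $n/\polylog\,n$ bits for about $r/2$ rounds, and Golowich and Sudan later proved a bound of $\sqrt n/\polylog\,n$ bits for $r$ rounds.

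We determine the tradeoff for this source up to constant factors. For $2\le k\le r+1$, generating $\ell$ common random bits in $k$ rounds with constant error costs
$\Theta\big(\min\{\ell,\ \lceil \ell/L\rceil\, n\log^{(k-1)}n\}\big)$
bits, where $\log^{(k-1)}$ is the iterated logarithm, truncated below at $1$. The constants do not depend on $r$, and $k$ may be as large as $n/\log n$. Thus the loss of a single round raises the cost from $O(r\log n)$ to $\Omega(n)$. For $\ell,L\ge n$ we also obtain tight bounds for SKG, and we determine the amortized key rates at every communication rate. In particular, one extra round can increase the number of key bits per interaction bit by an unbounded factor.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Problem Definition}

A \emph{source} is a distribution $\mu$ on pairs. Alice receives the first coordinates, and Bob the second coordinates, of finitely many independent samples from $\mu$. They have private coins but no public coins. After exchanging messages they output keys $K_A$ and $K_B$ from a finite set. We ask how much more they must communicate when the number of messages is limited.

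A \emph{$(k,c)$-protocol} has $k$ alternating messages, the first sent by Alice, of total length at most $c$ bits. Messages may be empty, so this includes protocols with $k-1$ rounds in which Bob starts. We write $M=(M_1,\dots,M_k)$ for the transcript. Following \cite{BGGS}, a protocol is an \emph{$(\ell,\eps)$-CRG scheme} if each key has min-entropy at least $\ell$ bits and $\Pr[K_A=K_B]\ge1-\eps$. It is an \emph{$(\ell,\eps)$-SKG scheme} if also $I(M;K_A)\le1$ and $I(M;K_B)\le 1$. This secrecy requirement is weaker than the usual one, which strengthens our lower bounds. Our SKG schemes have $I(M;K_A)=I(M;K_B)=0$. The least $c$ for which a $k$-round scheme exists is denoted by $CC_k(CRG_{\ell,\eps}(\mu))$ or $CC_k(SKG_{\ell,\eps}(\mu))$.

In the \emph{amortized} setting the number $N$ of samples tends to infinity. Let $\CR_k(R)$ be the supremum of all $S$ for which there are $(k,(R+o(1))N)$-protocols on $N$ samples such that $(K_A,K_B)$ is within total variation distance $o(1)$ of $(K,K)$, with $K$ uniform on a key set of size at least $2^{(S-o(1))N}$. Define $\SK_k(R)$ in the same way, requiring $(K_A,K_B,M)$ to be within $o(1)$ of $(K,K,M)$ with $K$ independent of $M$. The quantity $\sup_{R>0}\SK_k(R)/R$ is the number of \emph{key bits per interaction bit} (KBIB) of Liu, Cuff and Verd\'u \cite{LCV}.

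\subsection{History}

The study of CRG and SKG goes back to Maurer \cite{Maurer} and to Ahlswede and Csisz\'ar \cite{AC}; see \cite{STW} for a survey. Tyagi \cite{Tyagi} found a source for which a second round saves a constant factor in communication. Liu, Cuff and Verd\'u \cite{LCV} characterized the amortized rates for any number of rounds. Their characterization is an optimization over auxiliary random variables, and it does not by itself show that many rounds are ever useful.

Bafna, Ghazi, Golowich and Sudan \cite{BGGS} gave the first separation for many rounds. Their \emph{pointer chasing source} $\mu_{r,n,L}$ hides a common $L$-bit string at the end of a chain of $r$ permutations of $[n]$. Following the chain takes $r+1$ messages starting with Bob, which is $r+2$ rounds in our convention. They showed that for constant $r$, protocols with about $r/2$ rounds need $\min\{\Omega(\ell),n/\polylog\,n\}$ bits.

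The strongest previous results that we know are due to Golowich and Sudan \cite{GS}. They proved a bound of $\sqrt n/\polylog\,n$ for $r$ rounds, and they extended the separation to the amortized setting for keys of rate $\Omega(n)$. They pointed out that a tight result would give $n/\polylog\,n$ for $r+1$ rounds. Their bound falls short of this by one round and by a quadratic factor.

Much more is known about the communication problems behind this source. Lower bounds for pointer chasing were proved by Nisan and Wigderson \cite{NW} and sharpened in \cite{Yeh,MYZ}. When the whole final pointer is required, the complexity involves an iterated logarithm. The upper bound is due to Damm, Jukna and Sgall \cite{DJS} and the lower bound to Ponzio, Radhakrishnan and Venkatesh \cite{PRV}. Sa\u{g}lam and Tardos \cite{ST} proved a tradeoff of the same form for deciding whether two arrays agree in some position. These results do not directly apply to CRG. Here the players may use either route or mix the two, they have arbitrarily many samples, and they may choose any key they like.

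\subsection{Our Results}

Put
\[
\lambda_1=n,\qquad \lambda_{k+1}=\max\{1,\log_2\lambda_k\}.
\]
Thus $\lambda_2=\log n$, $\lambda_3=\log\log n$, and so on. Call $k$ \emph{admissible} if $2\le k\le\min\{r+1,\,n/\log n\}$. The restriction $k\le n/\log n$ is mild, since for longer chains following the pointers already costs $n$ bits. In the next two theorems, Part 1 is the observation from \cite{BGGS} and Part 2 is new.

\begin{theorem}[Tight Tradeoff for Common Randomness Generation]\label{thm:crg}
For every $\eps\in(0,1)$ there are $n_0,\ell_0$ such that the following hold for all $n\ge n_0$, all $r,L\ge1$ and $\mu=\mu_{r,n,L}$.
\begin{enumerate}
\item There is an $(r+2,(r+1)\lceil\log n\rceil)$-protocol for $(L,0)$-CRG from $\mu$.
\item For all admissible $k$ and all integers $\ell\ge\ell_0$,
\[
CC_k(CRG_{\ell,\eps}(\mu))=\Theta\big(\min\{\ell,\ \lceil\ell/L\rceil\, n\lambda_k\}\big).
\]
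The implied constants depend only on $\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tight Tradeoff for Secret Key Generation]\label{thm:skg}
In the setting of Theorem~\ref{thm:crg}:
\begin{enumerate}
\item There is an $(r+2,(r+1)\lceil\log n\rceil)$-protocol for $(L,0)$-SKG from $\mu$.
\item For all admissible $k$ and $\ell\ge\ell_0$ we have $CC_k(SKG_{\ell,\eps}(\mu))=\Omega(n)$. If $\ell,L\ge n$, then
\[
CC_k(SKG_{\ell,\eps}(\mu))=\Theta\big(\lceil\ell/L\rceil\, n\lambda_k\big).
\]
\end{enumerate}
\end{theorem}

So even a secret key of constant length costs $\Omega(n)$ bits when one round is missing. We do not determine the exact order of the SKG cost when $\ell<n$ or $L<n$.

\begin{theorem}[Tight Amortized Tradeoff]\label{thm:am}
For all sufficiently large $n$, all $r\ge1$, $L\ge n$, $R>0$ and all admissible $k$, the source $\mu_{r,n,L}$ satisfies
\[
\SK_k(R)=\Theta\Big(\min\Big\{L,\frac{RL}{n\lambda_k}\Big\}\Big),\qquad
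\CR_k(R)=\Theta\Big(R+\min\Big\{L,\frac{RL}{n\lambda_k}\Big\}\Big),
\]
with absolute constants. On the other hand, $\SK_{r+2}(R)\ge\min\{L,\ RL/((r+1)\lceil\log n\rceil)\}$.
\end{theorem}

For fixed $r$ and $L=n$, the KBIB is therefore $O(1)$ with $r+1$ rounds and $\Omega(n/\log n)$ with $r+2$ rounds. To our knowledge no unbounded separation for the KBIB was known.

Changing the source cannot enlarge the gap in Theorem~\ref{thm:crg}. Whenever a key can be generated by $r+1$ messages of $\lceil\log n\rceil$ bits each, starting with Bob, it can also be generated by an $(r+1,O(n\lambda_{r+1}+r\log n))$-protocol (Proposition~\ref{prop:sim}).

\subsection{Brief Overview of Construction and Proofs}

We use the source of \cite{BGGS} unchanged. The lower bound in \cite{BGGS} treats pointer chasing and set disjointness separately, which costs half of the rounds. We treat them together, by viewing the two arrays of strings as the last links of the chain.

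Let $W$ consist of the pointers on the chain and the hidden string. Reveal the first $t-1$ pointers in round $t$. From the point of view of the speaker, the rest of $W$ is then a uniformly random entry from each of several tables that the speaker holds. This is true up to round $r+1$. Sampling one entry out of $n$ contracts relative entropy by a factor $2/n$. For permutations this follows from an inequality of Carlen, Lieb and Loss \cite{CLL}. Contraction is preserved under products, so the number of samples plays no role.

We follow a likelihood ratio $f_t$ that measures how much the speaker has disclosed about the unrevealed part of $W$. If the protocol has cost $n\lambda$, we show that typically $\ln f_t\lesssim\lambda f_{t-1}$. The ratios thus grow at most like a tower of exponentials, as in \cite{PRV}, and this gives the factor $\lambda_k$. When $k$ exceeds roughly $\log^* n$, we use a martingale argument instead, which avoids losing a factor $k$. It compares the protocol with processes in which one player is simulated, in the spirit of the cut-and-paste arguments of \cite{BJKS,BGMNW}.

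Cost is measured throughout by the conditional information cost of \cite{BJKS}. This lets us apply the result to many independent copies of a protocol. In that way a statement holding with constant probability becomes an inequality that is linear in the cost, even when the cost is tiny. This inequality gives the bounds at all communication rates.

\paragraph{Organization of Rest of the Paper.}
Section~\ref{sec:constr} describes the source and the upper bounds. Section~\ref{sec:dom} states the main technical result, Theorem~\ref{thm:dom}, and derives the linear inequality from it. Section~\ref{sec:main} proves Theorems~\ref{thm:crg}--\ref{thm:am}. Section~\ref{sec:proof} proves Theorem~\ref{thm:dom}.

\section{Construction}\label{sec:constr}

We write $\log$ for the base-$2$ logarithm. Entropy $H$, mutual information $I$ and relative entropy $D$ are measured in nats. Messages are encoded in a prefix-free way, so a $(k,c)$-protocol has $H(M)\le c$. We describe a private-coin protocol by the conditional law of each message given the speaker's input and the earlier messages. Similarly, each key is drawn given its owner's input and the transcript. All random variables take finitely many values, and $n$ is assumed to be large.

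\begin{definition}[The Pointer Chasing Source \cite{BGGS}]
Choose $i_0\in[n]$ and permutations $\pi_1,\dots,\pi_r$ of $[n]$ uniformly and independently, and put $i_s=\pi_s(i_{s-1})$. Given these, choose arrays $A,B\in(\{0,1\}^L)^n$ uniformly subject to $A(i_r)=B(i_r)$, and call this common string $Z$. The source $\mu=\mu_{r,n,L}$ is the law of
\[
X=(\pi_1,\pi_3,\dots;A),\qquad Y=(i_0,\pi_2,\pi_4,\dots;B).
\]
We write $W=(i_0,\dots,i_r,Z)$.
\end{definition}

The marginals $\mu_X$ and $\mu_Y$ are uniform, and $\mu$ has density $2^L\One[A(i_r)=B(i_r)]$ with respect to $\mu_X\times\mu_Y$. In particular $I(X;Y)=L\ln2$. The variable $W$ is uniform, and $X$ and $Y$ are independent given $W$.

Suppose that Alice stays silent in round $1$ and the players then announce $i_0,\dots,i_r$ in turn. Both learn $Z$, which is independent of the transcript. This proves Part 1 of Theorems~\ref{thm:crg} and~\ref{thm:skg}. Running this protocol on a suitable fraction of the samples proves the last assertion of Theorem~\ref{thm:am}.

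With fewer rounds the players can ignore the permutations and search for the common string. We use a simple form of the protocol of \cite{ST}.

\begin{lemma}[Upper bound for $k$ rounds]\label{lem:ub}
Let $L\ge n$ and $k\ge2$. There is a $k$-round protocol on one sample with expected communication $O(n\lambda_k)$ whose transcript indicates success with probability at least $1-1/n$. Conditioned on any successful transcript, the players hold the same uniform string of $\lceil L/2\rceil$ bits.
\end{lemma}

\begin{proof}
Let $j\le k-1$ be the largest integer with $\lambda_{j+1}\ge4$, so that $\lambda_{j+1}\le16\lambda_k$. Put $x_t=\lambda_{j+2-t}$ for $1\le t\le j+1$. Then $x_{t+1}=2^{x_t}$ and $x_{j+1}=n$.

Let $S_0=[n]$. In round $t\le j$ the speaker sends $\lceil2x_t\rceil$ previously unused bits of each of his or her strings with index in $S_{t-1}$. The listener forms the set $S_t\subseteq S_{t-1}$ of indices at which these bits match, and announces it in the next round using $|S_{t-1}|$ bits. Only $O(\log n)$ bits of each string are used, so they can be taken from the first $\lfloor L/2\rfloor$ positions.

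We always have $i_r\in S_t$, and $\E|S_t\setminus\{i_r\}|\le n/x_{t+1}^2$. The expected communication is thus
\[
O\Big(nx_1+\sum_{t=2}^j(x_t+n/x_t)\Big)=O(n\lambda_k).
\]
Success means $|S_j|=1$, which has probability at least $1-1/n$. The players then output the last $\lceil L/2\rceil$ bits of $Z$, which are independent of the transcript.
\end{proof}

The next proposition applies the idea of \cite{DJS} to an arbitrary protocol. It is used only to justify the remark after Theorem~\ref{thm:am}.

\begin{proposition}\label{prop:sim}
A protocol with messages $z_0,\dots,z_r$ of $b=\lceil\log n\rceil$ bits each, where Bob sends $z_0$, can be simulated exactly by an $(r+1,O(n\lambda_{r+1}+r\log n))$-protocol.
\end{proposition}

\begin{proof}
The players fix their coins in advance. Let $j\le r$ be the largest integer with $\lambda_{j+1}\ge4$. Put $b_s=0$ for $0\le s\le r-j$, and $b_s=\min\{b,\lceil2\lambda_{r+2-s}\rceil\}$ for $r-j<s\le r$. Note that $b_r=b$.

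By induction, the speaker of round $s$ knows $z_0,\dots,z_{s-2}$ and the first $b_{s-1}$ bits of $z_{s-1}$. The speaker sends $z_{s-2}$ if $s\ge2$. If $s\le r$, the speaker also sends the first $b_s$ bits of the reply $z_s$ to each of the $2^{b-b_{s-1}}$ possible values of $z_{s-1}$. After round $r+1$ both players know all the messages. The cost is at most $rb+\sum_sb_s2^{b-b_{s-1}}$, and the sum is bounded as in Lemma~\ref{lem:ub}.
\end{proof}

\section{Related Indistinguishability Problems}\label{sec:dom}

The argument in \cite{BGGS} shows that cheap protocols cannot distinguish $\mu$ from $\mu_X\times\mu_Y$. We use a weaker relation between distributions. It remains valid at the larger cost $n\lambda_k$, and it tolerates a very long last message.

\subsection{The Main Distributions and Indistinguishability Claims}

\begin{definition}
A distribution $P$ is \emph{$(\eta,\theta)$-dominated} by $Q$ if $P(E)\le\eta+e^\theta Q(E)$ for every event $E$.
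\end{definition}

By convexity, domination implies $\E_P\phi\le\eta+e^\theta\E_Q\phi$ for every $[0,1]$-valued function $\phi$.

Fix a $k$-round protocol $\Pi$ on $N$ samples. From now on $X$, $Y$ and $W$ denote the $N$-tuples of the corresponding variables. Let $P$ be the joint law of all variables when the inputs are drawn from $\mu^N$. Let $Q$ be the law of the inputs, messages and keys when the inputs are drawn from $\mu_X^N\times\mu_Y^N$. Information quantities refer to $P$ unless stated otherwise. Put
\[
\iota_j=I(X,Y;M_{\le j}\mid W),
\]
so that $\iota_j\le H(M_{\le j})$.

\begin{theorem}\label{thm:dom}
For every $\eta\in(0,1)$ there are $\delta>0$, $C$ and $n_0$ such that the following holds for all $n\ge n_0$, all $r,L,N$, all admissible $k$ and every $k$-round protocol. The laws $P_{XM}$ and $P_{YM}$ are $(\eta,\theta)$-dominated by $Q_{XM}$ and $Q_{YM}$ respectively, where
\begin{enumerate}
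\item[(a)] $\theta=C(1+\iota_k/n)$ if $\iota_{k-1}\le\delta n$;
\item[(b)] $\theta=C\sqrt n\,(1+\iota_k/n)$ if $\iota_{k-1}\le\delta n\lambda_k$.
\end{enumerate}
\end{theorem}

The hypotheses do not restrict the last message. We will use this freedom to append the key to it. Theorem~\ref{thm:dom} is proved in Section~\ref{sec:proof}.

\subsection{From Domination to a Linear Inequality}

As in \cite{LCV}, we measure the progress of a protocol by
\begin{equation}\label{eq:gamma}
\Gamma(\Pi)=I(X;Y)-I(X;Y\mid M)=\sum_{t\text{ odd}}I(M_t;Y\mid M_{<t})+\sum_{t\text{ even}}I(M_t;X\mid M_{<t}).
\end{equation}
The second equality follows from the chain rule, because $M_t$ is independent of the listener's input given the speaker's input and $M_{<t}$.

\begin{proposition}\label{prop:lin}
There is an absolute constant $C$ such that for all large $n$, all admissible $k$ and every $k$-round protocol $\Pi$ on any number of samples,
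\[
\Gamma(\Pi)\le C\Big(\frac{L}{n\lambda_k}H(M_{<k})+\frac1{\sqrt n}H(M)\Big).
\]
\end{proposition}

We first treat one sample, using the following observation about product distributions.

\begin{lemma}\label{lem:power}
Let $p\le e^Lq$ be distributions and let $\theta\ge0$. If $p^{\otimes N}$ is $(1/4,\theta)$-dominated by $q^{\otimes N}$, then $\KL pq\le4e(L+\theta+2)/N$.
\end{lemma}

\begin{proof}
Let $g=p/q$, let $g_N=p^{\otimes N}/q^{\otimes N}$, and put $s=1/(L+\theta+2)\le1/2$. The event $g_N>4e^\theta$ has probability at most $e^{-\theta}/4$ under $q^{\otimes N}$, and hence at most $1/2$ under $p^{\otimes N}$. Therefore
\[
(\E_pg^{-s})^N\ge\tfrac12(4e^\theta)^{-s}\ge\frac1{2e},
\]
and so $\E_qg^{1-s}=\E_pg^{-s}\ge1-2/N$.

The functions $\psi(z)=z\ln z-z+1$ and $\chi(z)=(1-s)z+s-z^{1-s}$ vanish at $z=1$, as do their derivatives. On $(0,e^L]$ we have $\chi''(z)=s(1-s)z^{-1-s}\ge\frac s{2e}\psi''(z)$. Hence
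\[
\KL pq=\E_q\psi(g)\le\frac{2e}s\E_q\chi(g)=\frac{2e}s\big(1-\E_qg^{1-s}\big)\le\frac{4e}{sN}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:single}
For large $n$ and admissible $k$, every $k$-round protocol $\Pi$ on one sample satisfies
$\Gamma(\Pi)=O\big(L\iota_{k-1}/(n\lambda_k)+\iota_k/\sqrt n\big)$.
\end{lemma}

\begin{proof}
For odd $t$, the message $M_t$ is independent of $Y$ given $M_{<t}$ under $Q$. Thus
\[
I(M_t;Y\mid M_{<t})\le\E_P\KL{P_{M_t|Y,M_{<t}}}{Q_{M_t|M_{<t}}}=\E_P\KL{P_{M_t|Y,M_{<t}}}{Q_{M_t|Y,M_{<t}}}.
\]
The same holds for even $t$ with $X$ in place of $Y$. The chain rule now gives
\begin{equation}\label{eq:gammaKL}
\Gamma(\Pi)\le\KL{P_{YM}}{Q_{YM}}+\KL{P_{XM}}{Q_{XM}}.
\end{equation}

Take $\delta$ from Theorem~\ref{thm:dom} with $\eta=1/4$. If $\iota_{k-1}>\delta n\lambda_k$, the lemma follows from $\Gamma(\Pi)\le L$. Otherwise let $N=\lfloor\delta n\lambda_k/\iota_{k-1}\rfloor\ge1$, or let $N\to\infty$ if $\iota_{k-1}=0$. Run $N$ independent copies of $\Pi$ in parallel. This protocol has costs $N\iota_{k-1}$ and $N\iota_k$, so Theorem~\ref{thm:dom}(b) applies with $\theta=C\sqrt n(1+N\iota_k/n)$. Since $P_{XYM}\le2^LQ_{XYM}$, Lemma~\ref{lem:power} bounds each term of \eqref{eq:gammaKL} by
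\[
O\Big(\frac{L+\sqrt n}N+\frac{\iota_k}{\sqrt n}\Big).
\]
Finally, $1/N\le2\iota_{k-1}/(\delta n\lambda_k)$ and $\iota_{k-1}\le\iota_k$.
\end{proof}

\subsection{Reduction to One Sample}

The reduction is the standard single-letterization argument (cf.\ \cite{LCV}). We include it because we need to track each round separately.

\begin{proof}[Proof of Proposition~\ref{prop:lin}]
For any protocol and odd $t$, put $d_t=I(M_t;X\mid M_{<t})-I(M_t;Y\mid M_{<t})$. For even $t$, exchange $X$ and $Y$. Clearly $d_t\le H(M_t\mid M_{<t})$. The inputs remain independent given $W$ and $M_{<t}$. So for odd $t$, the variables $M_t$, $X$, $W$, $Y$ form a Markov chain given $M_{<t}$, and
\[
I(M_t;X,Y\mid W,M_{<t})=I(M_t;X\mid M_{<t})-I(M_t;W\mid M_{<t})\le d_t.
\]
Even $t$ is symmetric. Hence $\iota_j\le\sum_{t\le j}d_t$.

Now let $\Pi$ use the samples $(X_\nu,Y_\nu)_{\nu\le N}$, and put $S_\nu=(X_{<\nu},Y_{>\nu})$. Each value of $S_\nu$ defines a $k$-round protocol $\Pi_\nu$ on the single sample $(X_\nu,Y_\nu)$. In it Alice privately draws $X_{>\nu}$ given $Y_{>\nu}$, Bob privately draws $Y_{<\nu}$ given $X_{<\nu}$, and they run $\Pi$. Below, $\E$ denotes the average over $S_\nu$. For odd $t$, and symmetrically for even $t$, a telescoping sum gives
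\[
\sum_\nu\E\,d_t(\Pi_\nu)=\sum_\nu\Big(I(M_t;X_{\le\nu},Y_{>\nu}\mid M_{<t})-I(M_t;X_{<\nu},Y_{\ge\nu}\mid M_{<t})\Big)=d_t(\Pi).
\]
It follows that $\sum_\nu\E\,\iota_j(\Pi_\nu)\le H(M_{\le j})$ for every $j$. Moreover,
\[
I(X;Y\mid M)=\sum_{\nu,\nu'}I(X_\nu;Y_{\nu'}\mid M,X_{<\nu},Y_{>\nu'})\ge\sum_\nu I(X_\nu;Y_\nu\mid M,S_\nu),
\]
so $\Gamma(\Pi)\le\sum_\nu\E\,\Gamma(\Pi_\nu)$. Apply Lemma~\ref{lem:single} to each $\Pi_\nu$ and sum.
\end{proof}

\section{Proofs of the Main Theorems}\label{sec:main}

In the lower bounds we suppose that Alice speaks in round $k$; the other case is symmetric. Let $K$ be her key or a function of it. We write $\Pi^+$ for the $k$-round protocol in which she appends $K$ to her last message. By \eqref{eq:gamma} and Proposition~\ref{prop:lin}, every $(k,c)$-protocol satisfies
\begin{equation}\label{eq:plus}
I(K;Y\mid M)\le\Gamma(\Pi^+)\le C\Big(\frac{Lc}{n\lambda_k}+\frac{c+H(K)}{\sqrt n}\Big).
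\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:crg} and~\ref{thm:skg}]
Part 1 was proved in Section~\ref{sec:constr}. In what follows, constants may depend on $\eps$.

\medskip\noindent\emph{Upper bounds.}
For CRG, Alice can simply send $\ell$ random bits. If $L<n$, then $\ell$ is the minimum in Theorem~\ref{thm:crg} and we are done. If $L\ge n$, run Lemma~\ref{lem:ub} on $4\lceil\ell/L\rceil$ samples, and stop if the communication would exceed $2/\eps$ times its expectation. By Markov's inequality, with probability at least $1-\eps/2-2/n\ge1-\eps$ the protocol finishes and at least half of the runs succeed. The players then output $\ell$ of their common bits. Otherwise each outputs $\ell$ private random bits. Each key is uniform and independent of $M$, and the cost is $O(\lceil\ell/L\rceil n\lambda_k)$.

\medskip\noindent\emph{Lower bounds.}
Consider a $(k,c)$-protocol for $(\ell,\eps)$-CRG, and put $\gamma=1-\eps$. Group the values of $K_A$ greedily into at most $2^\ell+1$ classes, each of probability at most $2^{1-\ell}$. Let $K$ and $K'$ be the classes of $K_A$ and $K_B$. Then $H(K)\le\ell$ and $P(K=K')\ge\gamma$. Put $\sigma=I(K;M)$. We always have $\sigma\le c$, and for an SKG scheme $\sigma\le1$.

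We use twice the following consequence of data processing. If an event has probability at least $a$ under $p$ and at most $b$ under $q$, where $0<b\le1$, then
\begin{equation}\label{eq:event}
\KL pq\ge a\ln(1/b)-\ln2.
\end{equation}

Independent copies of $K$ and $K'$ agree with probability at most $2^{1-\ell}$. So for $\ell\ge\ell_0$, \eqref{eq:event} gives
\[
\sigma+I(K;Y\mid M)=I(K;Y,M)\ge I(K;K')\ge\gamma\ell/2.
\]
Combining this with \eqref{eq:plus}, for large $n$ we obtain
\begin{equation}\label{eq:first}
\frac{\gamma\ell}4\le\sigma+Cc\Big(\frac L{n\lambda_k}+\frac1{\sqrt n}\Big).
\end{equation}

Next take $\delta$ from Theorem~\ref{thm:dom} with $\eta=\gamma/4$. We claim that
\begin{equation}\label{eq:second}
\text{if $c\le\delta n$, or if $c\le\delta n\lambda_k$ and $\ell\ge n$, then }\sigma\ge\gamma\ell/8.
\end{equation}
The protocol $\Pi^+$ has $\iota_{k-1}\le c$ and $\iota_k\le c+\ell$. In either case of \eqref{eq:second}, Theorem~\ref{thm:dom} shows that $P_{YMK}$ is $(\gamma/4,\ell/10)$-dominated by $Q_{YMK}$, provided that $n_0$ and $\ell_0$ are large.

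Call a pair $(m,z)$ \emph{heavy} if $Q(K=z\mid M=m)>2^{-\ell/2}$, and \emph{light} otherwise. Under $Q$ the keys are independent given $M$, so $Q(K=K',\ (M,K)\text{ light})\le2^{-\ell/2}$. Since Bob draws $K'$ from $(Y,M)$, domination gives
\[
P(K=K',\ (M,K)\text{ light})\le\gamma/4+e^{\ell/10}2^{-\ell/2}\le\gamma/2.
\]
Hence $(M,K)$ is heavy with $P$-probability at least $\gamma/2$. Each $m$ lies in at most $2^{\ell/2}$ heavy pairs, so the heavy pairs have probability at most $2^{1-\ell/2}$ under $P_M\times P_K$. Now \eqref{eq:event} proves \eqref{eq:second} for large $\ell_0$.

For CRG we use $\sigma\le c$. Then \eqref{eq:first} gives $c=\Omega(\min\{\ell,\ell n\lambda_k/L\})$. Also \eqref{eq:second} gives $c=\Omega(\min\{\ell,n\lambda_k\})$, by its first case if $\ell<n$ and by its second case if $\ell\ge n$. Together these prove Theorem~\ref{thm:crg}.

For SKG we have $\sigma\le1<\gamma\ell/8$. By \eqref{eq:second}, $c>\delta n$, and $c>\delta n\lambda_k$ when $\ell\ge n$. If $L\ge n$, then $1/\sqrt n\le L/(n\lambda_k)$, and \eqref{eq:first} gives $c=\Omega(\ell n\lambda_k/L)$. This proves Theorem~\ref{thm:skg}.
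\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:am}]
Run Lemma~\ref{lem:ub} on a fraction $\min\{1,R/(Cn\lambda_k)\}$ of the samples, for a large constant $C$, and stop if the budget is exhausted. The law of large numbers gives $\SK_k(R)=\Omega(\min\{L,RL/(n\lambda_k)\})$. Clearly $\CR_k(R)\ge\max\{R,\SK_k(R)\}$.

For the converse, let $K=K_A$, let $h$ be the natural logarithm of the size of the key set, and let $c=(R+o(1))N$. Fano's inequality gives $H(K\mid Y,M)\le o(1)h+1$. By continuity of entropy, $H(K\mid M)\ge(1-o(1))h-1$ for SKG, and $H(K\mid M)\ge(1-o(1))h-c-1$ for CRG. On the other hand, $I(K;Y\mid M)\le\Gamma(\Pi^+)\le NL$. For large $n$ and $L\ge n$, \eqref{eq:plus} also gives
\[
I(K;Y\mid M)\le\frac{2CLc}{n\lambda_k}+\frac h2.
\]
Thus $h=O(\min\{NL,Lc/(n\lambda_k)\}+1)$ for SKG, with an additional term $O(c)$ for CRG. Divide by $N$ and let $N\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:dom}}\label{sec:proof}

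\subsection{Preliminaries: Information-Theoretic Inequalities}

Let $(U,V)$ be a pair of random variables with law $p$. We extend any law $\nu$ on the support of $U$ to a law of $(U,V)$ by using the channel $p_{V|U}$. The pair is \emph{$\rho$-contracting} if $\KL{\nu_V}{p_V}\le\rho\KL{\nu_U}{p_U}$ for all such $\nu$. The next lemma collects standard properties; see \cite{AG,CCE}.

\begin{lemma}\label{lem:basic}
Let $(U,V)$ be $\rho$-contracting.
\begin{enumerate}
\item If $S$, $U$, $V$ form a Markov chain, then $I(S;V)\le\rho I(S;U)$.
\item If $g>0$ and $\varphi(U)=\E[\ln g(V)\mid U]$, then $\E\,e^{\varphi(U)/\rho}\le(\E\,g(V))^{1/\rho}$.
\item If $(U',V')$ is $\rho$-contracting and independent of $(U,V)$, then $((U,U'),(V,V'))$ is $\rho$-contracting.
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, apply the definition to the law of $U$ given each value of $S$. For Part 2, take $\nu$ proportional to $e^{\varphi/\rho}p_U$. Then
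\[
\rho\ln\E\,e^{\varphi/\rho}=\E_\nu\varphi-\rho\KL{\nu_U}{p_U}\le\E_\nu\ln g(V)-\KL{\nu_V}{p_V}\le\ln\E\,g(V).
\]
For Part 3, the variables $V$, $U$, $V'$ form a Markov chain under $\nu$. By the chain rule and convexity,
\[
\KL{\nu_{VV'}}{p_{VV'}}\le\KL{\nu_V}{p_V}+\E_\nu\KL{\nu_{V'|U}}{p_{V'}}\le\rho\KL{\nu_U}{p_U}+\rho\E_\nu\KL{\nu_{U'|U}}{p_{U'}}.
\]
The right side equals $\rho\KL{\nu_{UU'}}{p_{UU'}}$.
\end{proof}

We need the following form of the permanent inequality of Carlen, Lieb and Loss.

\begin{theorem}[\cite{CLL}, Theorem 1.1]\label{thm:cll}
Let $\pi$ be a uniform permutation of $[n]$, and let $g_1,\dots,g_n:[n]\to[0,\infty)$. Then $\E\prod_ig_i(\pi(i))\le\prod_i\big(\E\,g_i(\pi(i))^2\big)^{1/2}$.
\end{theorem}

\begin{lemma}\label{lem:table}
Let $U=(U(1),\dots,U(n))$ be a table of one of three kinds: (i) a table of i.i.d.\ entries; (ii) a uniform permutation; (iii) $U(i)=(\pi(i),C(i))$, where $\pi$ is a uniform permutation and $C$ is an independent table of i.i.d.\ entries. Let $J\in[n]$ be uniform and independent of $U$. Then $(U,(J,U(J)))$ is $(2/n)$-contracting.
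\end{lemma}

\begin{proof}
We must show that $\sum_i\KL{\nu_{U(i)}}{p_{U(i)}}\le2\KL{\nu_U}{p_U}$. In case (i) this holds even without the factor $2$, by subadditivity of entropy.

In case (ii), take $g_i=(n\nu_{U(i)})^{1/2}$ in Theorem~\ref{thm:cll}. Then $\E_p\prod_ig_i(U(i))\le1$, so
\[
\KL{\nu_U}{p_U}\ge\E_\nu\ln\prod_ig_i(U(i))=\frac12\sum_i\KL{\nu_{U(i)}}{p_{U(i)}}.
\]

In case (iii), the chain rule and convexity bound the $i$th term by $\KL{\nu_{\pi(i)}}{p_{\pi(i)}}+\E_\nu\KL{\nu_{C(i)|\pi}}{p_{C(i)}}$. Sum over $i$ and apply the first two cases.
\end{proof}

The next lemma is a tail version of contraction. It says that a change of measure is unlikely to be large on $V$ unless it is far larger on the rest of $U$.

\begin{lemma}\label{lem:tail}
Let $(U,V)$ be $\rho$-contracting, where $\rho\le1$. Let $\nu_U$ have density $a$ with respect to $p_U$, and let $f(V)=\E_p[a(U)\mid V]$ be the density of $\nu_V$. For all $\theta>0$ and $\Lambda\ge0$,
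\[
\nu\Big(\ln f(V)\ge\theta,\ \ln\frac{a(U)}{f(V)}\le\Lambda\Big)\le\rho+\frac{2+\rho\Lambda}\theta.
\]
\end{lemma}

\begin{proof}
Let $g=1+f$ and $\varphi(U)=\E[\ln g(V)\mid U]$, and put $z(U)=\max\{\theta,\ \ln a(U)-\Lambda\}$. On the event in question $\ln g(V)\ge z(U)$. Since $\ln g\ge0$, Markov's inequality conditioned on $U$ bounds its probability by $\E_\nu[\varphi/z]$.

Put $\xi=(\varphi-\ln2)/\rho-\ln a$. As $\E_pg=2$, Lemma~\ref{lem:basic}(2) gives $\E_\nu e^\xi\le1$. Hence the positive part of $\xi$ satisfies $\E_\nu\xi_+\le1$. Now
\[
\varphi=\ln2+\rho\ln a+\rho\xi\le\rho z+\ln2+\rho\Lambda+\rho\xi_+.
\]
Divide by $z\ge\theta$ and take expectations.
\end{proof}

\subsection{A Reformulation of Theorem~\ref{thm:dom}}

From now on $\rho=2/n$. We write $\mu$ for the joint law of $(X,Y,W)$ on $N$ samples, and $u$ for the uniform law of $W$. For $1\le t\le r+1$, the \emph{trail} at round $t$ is
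\[
T_t=(i_0,\dots,i_{t-2}),
\]
taken in all the samples. The trail $T_1$ is empty.

We split each input into blocks $U_s$, each with a distinguished entry $V_s$. Alice holds the odd blocks and Bob holds the even ones. For one sample, let $C$ be the array of the player who holds $\pi_r$, and let $C'$ be the other array. Put $U_0=V_0=i_0$ and
\[
\begin{array}{lll}
U_s=\pi_s,&V_s=(i_{s-1},i_s)&(1\le s<r),\\[2pt]
U_r=(\pi_r,\ C\circ\pi_r),\qquad&V_r=(i_{r-1},i_r,Z),\qquad&\\[2pt]
U_{r+1}=C',&V_{r+1}=(i_r,Z).&
\end{array}
\]
For $N$ samples, $U_s$ and $V_s$ are the corresponding $N$-tuples. Each player's input is equivalent to the list of his or her blocks. For either parity, $W$ is equivalent to the list of the $V_s$ with $s$ of that parity. For $t\le r+1$, the trail $T_t$ is equivalent to the list of the $V_s$ with $s<t$ and $s\equiv t\pmod2$.

\begin{lemma}\label{lem:structure}
Let $1\le t\le r+1$.
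\begin{enumerate}
\item The pairs $(U_s,V_s)$ with $s$ of a given parity are independent. The pair $(U_t,V_t)$ is $\rho$-contracting, and $i_{t-1}$ is uniform and independent of $T_t$ and the input of the speaker of round $t$, taken jointly.
\item Conditioned on any value of $T_t$, the input of the speaker of round $t$ and $W$ form a $\rho$-contracting pair.
\item If we draw $T_t$, and then draw $X$ and $Y$ independently from their conditional laws given $T_t$, then $(X,Y)\sim\mu_X^N\times\mu_Y^N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Alice's input is independent of $i_0$ and Bob's permutations. So, given her input, $i_0,i_2,\dots$ are independent and uniform. Likewise $i_1,i_3,\dots$ are independent and uniform given Bob's input. For $s\ge1$, the variable $V_s$ records the position $i_{s-1}$ and the entry of $U_s$ at that position. Part 1 now follows from Lemmas~\ref{lem:table} and~\ref{lem:basic}(3).

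Conditioning on $T_t$ makes $V_s$ constant for the speaker's blocks with $s<t$. It preserves the independence of the pairs and does not affect the later ones. So Part 2 follows from Lemma~\ref{lem:basic}(3).

For Part 3, define the pointers under $\mu_X^N\times\mu_Y^N$ by following the permutations. Then $(X,T_t)$ and $(Y,T_t)$ each have the same law as under $\mu$. Each value of $T_t$ defines a rectangle of inputs, so under the product law $X$ and $Y$ are independent given $T_t$.
\end{proof}

For a partial transcript $m_{\le t}$, let $a_t(x)$ be the product of the probabilities with which Alice sends her messages in $m_{\le t}$ on input $x$. Define $b_t(y)$ in the same way for Bob. We suppress the transcript in the notation. With the transcript held fixed, put
\[
\alpha_t(w)=\E_\mu[a_t(X)\mid W=w],\qquad\bar\alpha_t=\E_\mu[a_t(X)\mid T_t],
\]
and define $\beta_t$ and $\bar\beta_t$ from $b_t$. Since $X$ and $Y$ are independent given $W$,
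\begin{equation}\label{eq:factor}
P(x,w,m_{\le t})=\mu(x,w)\,a_t(x)\,\beta_t(w),\qquad P(w,m_{\le t})=u(w)\,\alpha_t(w)\,\beta_t(w).
\end{equation}
For odd $t$, define the random variables
\[
f_t=\frac{\alpha_t(W)}{\bar\alpha_t},\qquad h_t=\ln\frac{a_t(X)}{\alpha_t(W)}.
\]
For even $t\ge2$ use $b_t(Y)$, $\beta_t$ and $\bar\beta_t$ instead, and put $f_0=1$. Thus $f_t$ measures what the speaker has disclosed about $W$ beyond the trail, while $h_t$ measures what the speaker has disclosed beyond $W$.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\eta\in(0,1)$, let $n$ be sufficiently large in terms of $\eta$, and let $k$ be admissible. The following hold with absolute implied constants.
\begin{enumerate}
\item[(a)] If $\iota_{k-1}\le\eta^2n$, then $P(f_{k-1}>4/\eta)=O(\eta)$.
\item[(b)] If $\lambda_k\ge\max\{16,1/\eta\}$ and $\iota_{k-1}\le\eta^2n\lambda_k$, then $P(f_{k-1}>\sqrt n)=O(\eta)$.
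\end{enumerate}
\end{lemma}

The two parts are proved in Sections~\ref{sec:many} and~\ref{sec:few}. Both proofs, and the deduction of Theorem~\ref{thm:dom}, use the next two lemmas.

\begin{lemma}\label{lem:doob}
For every $j\le k$ and $\Lambda>0$ we have $P(\max_{t\le j}h_t>\Lambda)\le(\iota_j+2)/\Lambda$.
\end{lemma}

\begin{proof}
Define $h^A_t=\ln(a_t(X)/\alpha_t(W))$ for all $t$, and define $h^B_t$ similarly. Given $(X,Y,W,M_{<t})$, the expected increment of $h^A_t$ is zero for even $t$ and is a relative entropy for odd $t$. So $h^A_t$ is a submartingale, as is its positive part. By \eqref{eq:factor}, $\E\,e^{-h_j^A}\le1$, and hence $\E(h_j^A)_+\le\E h_j^A+1$. The same holds for Bob, and $\E h_j^A+\E h_j^B=\iota_j$. Apply Doob's maximal inequality to both processes.
\end{proof}

\begin{lemma}[One round]\label{lem:round}
Let $t\le r+1$, $\theta>0$ and $\Lambda\ge0$. Let $E$ be the event that $\ln f_t\ge\theta$ and $h_t\le\Lambda$, and put $\Delta=\rho+(2+\rho\Lambda)/\theta$.
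\begin{enumerate}
\item Suppose that $t$ is odd, that $\omega\ge0$ is a function of $(T_t,m_{<t})$, and that the measure $\mu(x,w)a_t(x)\omega$ on triples $(x,w,m_{\le t})$ has total mass at most $1$. Then this measure gives $E$ mass at most $\Delta$. The symmetric statement holds for even $t$.
\item For every $K\ge1$ we have $P(E,\ f_{t-1}\le K)\le K\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition the measure in Part 1 on $T_t$ and $m_{\le t}$. The result is $\mu(x,w\mid T_t)$ reweighted by the density $a_t(x)/\bar\alpha_t$, and the induced density of $W$ is $f_t$. So Part 1 follows from Lemmas~\ref{lem:structure}(2) and~\ref{lem:tail}.

For Part 2, say that $t$ is odd. Take $\omega=\bar\beta_{t-1}$, with $\bar\beta_0=1$. The measure in Part 1 then has mass $1$: it is the law obtained by redrawing Bob's input given $T_{t-1}$ and then running the protocol. When $f_{t-1}\le K$ we have $\beta_t(w)=\beta_{t-1}(w)\le K\omega$. Now use \eqref{eq:factor}.
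\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
It suffices to prove domination with $O(\eta)$ in place of $\eta$. Put $\delta=\eta^2/\max\{16,1/\eta\}$. Let $K=4/\eta$ in case (a) of the theorem and $K=\sqrt n$ in case (b). Lemma~\ref{lem:main} gives $P(f_{k-1}>K)=O(\eta)$. Here, if $\lambda_k<\max\{16,1/\eta\}$ in case (b), we use Part (a) of that lemma.

Put $\Lambda=(\iota_k+2)/\eta$ and $\theta=K(2+\rho\Lambda)/\eta$. Then $\theta=O_\eta(K(1+\iota_k/n))$ and $e^\theta\ge K$. By Lemmas~\ref{lem:doob} and~\ref{lem:round}(2),
\[
P\big(\max\{f_{k-1},f_k\}>e^\theta\big)\le O(\eta)+\eta+(K\rho+\eta)=O(\eta).
\]

Let $t\in\{k-1,k\}$ be Alice's last round, so that $a_k=a_t$. For any set $E$ of pairs $(y,m)$,
\[
P(E,\ f_t\le e^\theta)\le e^\theta\sum_{(y,m)\in E}\sum_w\mu(y,w)\,\bar\alpha_t\,b_k(y)=e^\theta\sum_{(y,m)\in E}\sum_\tau\mu(y,T_t=\tau)\,\bar\alpha_t(\tau)\,b_k(y).
\]
By Lemma~\ref{lem:structure}(3), the right side equals $e^\theta Q(E)$. This proves the claim for $P_{YM}$. For $P_{XM}$, use Bob's last round.
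\end{proof}

\subsection{Few Rounds: Proof of Lemma~\ref{lem:main}(b)}\label{sec:few}

Write $\lambda=\lambda_k$ and $x_t=\lambda_{k+1-t}$ for $1\le t\le k$. Then $x_1=\lambda$, $x_{t+1}=2^{x_t}$ and $x_k=n$. Put $\Lambda=\eta n\lambda$. Since $\eta\lambda\ge1$, we have $2+\rho\Lambda\le4\eta\lambda$. By Lemma~\ref{lem:doob}, with probability $1-O(\eta)$ we have $h_t\le\Lambda$ for all $t\le k-1$.

We bound the probability that this holds but $f_t>\sqrt{x_{t+1}}$ for some $1\le t\le k-1$. At the first such $t$ we have $\ln f_t\ge x_t/4$. Also $f_{t-1}=1$ if $t=1$, and $f_{t-1}\le\sqrt{x_t}$ otherwise. By Lemma~\ref{lem:round}(2), the probability is at most
\[
\rho+16\eta+\sum_{t=2}^{k-1}\sqrt{x_t}\Big(\rho+\frac{16\eta\lambda}{x_t}\Big)\le k\rho\sqrt{\log n}+16\eta+16\eta\lambda\sum_{t=2}^{k-1}\frac1{\sqrt{x_t}}.
\]
The first term is at most $2/\sqrt{\log n}$, since $k\le n/\log n$. As $x_{t+1}\ge4x_t$ and $\lambda\ge16$, the last sum is at most $2\cdot2^{-\lambda/2}\le1/\lambda$. The total is therefore $O(\eta)$. So $f_{k-1}\le\sqrt{x_k}=\sqrt n$ with probability $1-O(\eta)$. \qed

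\subsection{Many Rounds: Proof of Lemma~\ref{lem:main}(a)}\label{sec:many}

Summing Lemma~\ref{lem:round} over the rounds with a constant threshold would lose a factor $k$. To avoid this, we control all rounds at once by two martingales. Put $j=k-1$ and $\Lambda=\eta n$, and consider only the first $j$ rounds. For large $n$ we have $k\le\eta^2n$.

\paragraph{The truncated process.}
Run $\Pi$. At the first round $t$ with $h_t+\ln f_t>2\Lambda$, replace $M_t$ and all later messages by a new symbol $\bot$. We call this an \emph{abort}. Let $P'$ be the law of the resulting process.

For odd $t$, the abort condition reads $a_t(X)>e^{2\Lambda}\bar\alpha_t$, and similarly for even $t$. So in the truncated process the law of each message depends only on the speaker's input, the trail $T_t$ and the earlier messages. Let $a'_t$ be the product of Alice's transition probabilities in this process. It is a function of $(x,T_t,m_{\le t})$. Put $\alpha'_t(w)=\E_\mu[a'_t\mid W=w]$, and define $\beta'_t$ for Bob in the same way. Then $P'(w,m_{\le t})=u(w)\alpha'_t(w)\beta'_t(w)$. On transcripts without $\bot$ we have $a'_t\le a_t$, $\alpha'_t\le\alpha_t$ and $\beta'_t\le\beta_t$.

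\paragraph{Simulated players.}
For odd $t$, define a distribution on the $t$th message by
\[
q_t(m_t\mid T_t,m_{<t})=\frac{\E_u[\alpha'_t(W)\mid T_t]}{\E_u[\alpha'_{t-1}(W)\mid T_t]}.
\]
For even $t$ use $\beta'$ instead. If the denominator vanishes, let the message be $\bot$. A \emph{simulated} player draws messages from $q_t$, and so sees only the trail and the transcript. Let $q^A_t$ and $q^B_t$ be the products of the $q_s$ over odd and even $s\le t$ respectively. Define probability laws
\[
P^0(w,m)=u(w)\,q^A_jq^B_j,\qquad P^A(x,w,m)=\mu(x,w)\,a'_j\,q^B_j.
\]
Under $P^0$ both players are simulated, and under $P^A$ only Bob is. Define $P^B$ symmetrically. Put
\[
F_t=\alpha'_t/q^A_t,\qquad G_t=\beta'_t/q^B_t.
\]
Note that $\alpha'_t(w)>0$ implies $q^A_t>0$, and likewise for Bob. Hence the laws of $(W,M_{\le t})$ under $P^A$, $P^B$ and $P'$ have densities $F_t$, $G_t$ and $F_tG_t$ with respect to $P^0$.

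\begin{claim}\label{cl:kl}
$\KL{P^A_{WM}}{P^0}\le2\rho\,(2\Lambda+\ln k)$, and the same holds for $P^B$.
\end{claim}

\begin{proof}
In this proof all expectations and information quantities refer to $P^A$. The indices $s$ and $t$ are odd, with $t\le j$ and $s\le r+1$. The factor $q^B_t$ depends on $W$ only through $T_t$. So the law of $M_t$ given $(W,M_{<t})$ is $\alpha'_t/\alpha'_{t-1}$, and its law given $(T_t,M_{<t})$ is $q_t$. By the chain rule,
\[
\E\ln F_j=\sum_tI(M_t;W\mid T_t,M_{<t})=\sum_t\sum_{s\ge t}I(M_t;V_s\mid T_s,M_{<t})\le\sum_sI(S_s;V_s),
\]
where $S_s=(T_s,M_{\le\min\{s,j\}})$.

The variable $S_s$ is generated from $X$, $T_s$ and fresh randomness. By Lemma~\ref{lem:structure}(1), $i_{s-1}$ is independent of $(X,S_s)$, so $S_s$, $U_s$, $V_s$ form a Markov chain. Lemma~\ref{lem:basic}(1) gives
\[
I(S_s;V_s)\le\rho I(S_s;U_s)=\rho I(S_s;V_s)+\rho I(S_s;U_s\mid V_s).
\]
Thus $I(S_s;V_s)\le2\rho I(S_s;U_s\mid V_s)$. Write $U_{<s}$ for Alice's earlier blocks. Since the pairs $(U_s,V_s)$ are independent,
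\[
I(S_s;U_s\mid V_s)\le I(M,W,U_{<s};U_s\mid V_s)=I(M;U_s\mid W,U_{<s}).
\]
Summing over $s$, we get
\begin{equation}\label{eq:layers}
\E\ln F_j\le2\rho\,I(M;X\mid W)=2\rho\,\E\ln(a'_j/\alpha'_j).
\end{equation}

Suppose that exactly $v\in\{0,\dots,j\}$ messages of the transcript differ from $\bot$. Let $t$ be Alice's last round among these and put $\zeta=\bar\alpha_t$. If $v=0$, put $\zeta=1$. The abort rule ensures that $a'_j\le e^{2\Lambda}\zeta$. By Jensen's inequality,
\[
\E\ln(a'_j/\alpha'_j)\le2\Lambda+\ln\E[\zeta/\alpha'_j]\le2\Lambda+\ln\sum_{w,m}u(w)\,\zeta\,q^B_j.
\]
We check that each value of $v$ contributes at most $1$ to the last sum. This is clear for $v=0$. Otherwise, bound $q^B_j$ by $q^B_v$, and sum out $m_v$ if $v$ is even. The contribution is then at most
\[
\sum_{w,m_{\le t}}u(w)\,\bar\alpha_t\,q^B_t=\sum_{w,m_{\le t}}u(w)\,\alpha_t(w)\,q^B_t\le1,
\]
where the sums run over transcripts without $\bot$. The equality holds because $q^B_t$ depends on $w$ only through $T_t$. The second sum is the probability that no $\bot$ occurs in $t$ rounds when the original Alice talks to the simulated Bob. There are $k$ values of $v$, so the claim follows from \eqref{eq:layers}.
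\end{proof}

Say that the process \emph{exits} at the first $t\le j$ with $F_t>2$ or $G_t>2$.

\begin{claim}\label{cl:exit}
$P'(\text{exit})=O(\eta)$ and $P'(\text{abort})=O(\eta)$.
\end{claim}

\begin{proof}
Let $E$ be the event that $F_t>2$ for some $t\le j$, and put $p=P^A(E)$. Splitting $E$ according to the first such $t$ shows that $p'=P^0(E)\le p/2$. By data processing,
\[
\KL{P^A_{WM}}{P^0}\ge p\ln(p/p')-p+p'\ge p\,(\ln2-1/2)\ge p/6.
\]
So $p=O(\rho(\Lambda+\ln k))=O(\eta)$ by Claim~\ref{cl:kl}. At an exit in an odd round $t$ we have $F_t>2$ and $G_t=G_{t-1}\le2$. Such an exit is therefore at most twice as likely under $P'$ as under $P^A$. Summing over odd $t$ gives a total of at most $2p$. Even rounds are symmetric, so $P'(\text{exit})=O(\eta)$.

For aborts, couple the truncated process with the original run. By Lemma~\ref{lem:doob}, the probability that $h_t>\Lambda$ for some $t\le j$ is $O(\eta)$. Now consider an abort in an odd round $t$, with $h_t\le\Lambda$ and no earlier exit. The message that was replaced satisfies $\ln f_t>\Lambda$. We also have $a'_{t-1}\le a_{t-1}$ and $\beta'_{t-1}\le2q^B_{t-1}$. So the probability of such an abort is at most twice the mass of the event $\{\ln f_t>\Lambda,\ h_t\le\Lambda\}$ under the measure $\mu(x,w)a_t(x)q^B_{t-1}$ on transcripts without $\bot$. This measure has total mass at most $1$, and Lemma~\ref{lem:round}(1) bounds the probability by
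\[
2\Big(\rho+\frac{2+\rho\Lambda}\Lambda\Big)=4\rho+\frac4\Lambda.
\]
Even rounds are again symmetric. The sum over all rounds is $O(k/(\eta n))=O(\eta)$. Adding the probability of an exit proves the claim.
\end{proof}

\paragraph{Conclusion of the proof.}
Suppose that Alice speaks in round $j$; the other case is symmetric. Put $\bar F=\E_u[\alpha'_j\mid T_j]/q^A_j$. On transcripts without $\bot$ we have $\bar\alpha_j\ge\E_u[\alpha'_j\mid T_j]$, and hence
\begin{equation}\label{eq:last}
f_j\le\frac{\alpha_j}{\alpha'_j}\cdot\frac{F_j}{\bar F}.
\end{equation}
It remains to bound $\alpha_j/\alpha'_j$ from above and $\bar F$ from below. Summing over $w$ and transcripts without $\bot$,
\[
P'(\text{no abort},\ \alpha_j>2\alpha'_j)\le\sum u\,(\alpha_j-\alpha'_j)\,\beta'_j\le\sum u\,(\alpha_j\beta_j-\alpha'_j\beta'_j)=P'(\text{abort}).
\]
Under $P^0$ the transcript depends on $W$ only through $T_j$, so $\bar F=\E_{P^0}[F_j\mid T_j,M]$. Therefore
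\[
P'(\text{no exit},\ \bar F<\eta)\le2\,\E_{P^0}\big[F_j\One[\bar F<\eta]\big]=2\,\E_{P^0}\big[\bar F\,\One[\bar F<\eta]\big]\le2\eta.
\]
By Claim~\ref{cl:exit}, with probability $1-O(\eta)$ there is no abort and no exit, $\alpha_j\le2\alpha'_j$, and $\bar F\ge\eta$. In that case the truncated transcript equals the original one, and \eqref{eq:last} gives $f_j\le4/\eta$. This proves Lemma~\ref{lem:main}(a) and completes the proof of Theorem~\ref{thm:dom}. \qed

\end{document}
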